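\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Gr}{\mathrm{Gr}(\mathbf{r},V)}
\title{0-cycles on Grassmannians and projection from a point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract} Let $V$ be a vector space over an infinite division ring $F$. Bezrukavnikov and Rovinsky
found the unique simple $\mathrm{GL}_F(V)$-submodule of the space of 0-cycles on a Grassmannian of $V$.
We deduce their theorem from one inclusion--exclusion identity: on finitely many subspaces that miss a point,
the projection from that point acts as an integral combination of invertible maps.

The argument is the same in all characteristics and in all dimensions, finite or infinite.
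It also shows that the filtration in their theorem is constant from its first term on. \end{abstract}

\maketitle

Fix a division ring $F$, a pair $\mathbf{r}=(r,r')$ of nonzero cardinals, and a left $F$-vector space $V$ of
dimension $r+r'$. Endomorphisms of $V$ are written on the right, and $G:=\mathrm{GL}_F(V)$.
An $\mathbf{r}$-{\sl subspace} is a subspace of $V$ with dimension $r$ and codimension $r'$.
These subspaces are the points of the Grassmannian $\Gr$.

Given an associative unital ring $A$ and a set $X$, we write $A[X]$ for the free left $A$-module with basis
$\{[x]\}_{x\in X}$, and $A[X]^{\circ}$ for the kernel of the sum of coefficients. The group $G$ acts on
$A[\Gr]=A\otimes\mathbb Z[\Gr]$ from the right, and an $A[G]$-{\sl submodule} means a $G$-stable $A$-submodule.

Call two $\mathbf{r}$-subspaces $L,L'$ {\sl adjacent} if $L\cap L'$ is a hyperplane in each of them.
Put $M_0:=\mathbb Z[\Gr]^{\circ}$, and let $M_1\subseteq M_0$ be the subgroup spanned by the differences
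$[L]-[L']$ of adjacent subspaces.

Our aim is a short proof of the main result of Bezrukavnikov and Rovinsky
\cite[Theorem~4.3 and Corollary~4.4]{BR}. For infinite $F$ and a field $K$ of coefficients, it says that
every nonzero $K[G]$-submodule of $K[\Gr]$ contains $K\otimes M_1$. For a general ring of coefficients, it is
phrased in terms of a filtration $M_1\supseteq M_2\supseteq\cdots$. We obtain all of it, along with the equalities
$M_n=M_1$, in Theorem~\ref{main} and Corollary~\ref{socle}. Only elementary linear algebra is assumed.

The idea can be seen on the projective line $F\cup\{\infty\}$. Given $x_1,\dots,x_N\in F$, choose
$t_1,\dots,t_N\in F$ with no vanishing non-empty subsum, and put
\[g_I\colon x\mapsto\sum_{i\in I}(x-x_i)t_i,\qquad
\theta:=\sum_{\varnothing\neq I\subseteq\{1,\dots,N\}}(-1)^{|I|-1}[g_I].\]
For $I\neq\varnothing$ the map $g_I$ is an invertible affine map, so $\theta$ fixes $[\infty]$. Adding $i$ to $I$ does not
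change the image of $x_i$, so $\theta$ acts on $[x_i]$ as the omitted constant map $g_{\varnothing}$ does.
Thus $\theta$ sends a cycle $a_0[\infty]+\sum_ia_i[x_i]$ of degree zero to $a_0([\infty]-[0])$.
On a general Grassmannian, the constant map becomes the projection from a point (Lemma~\ref{projection}).

The cancellation of $I$ against $I\cup\{i\}$ in a family of rank one perturbations is borrowed from the proof of
\cite[Theorem~4.3]{BR}. It is akin to the classical elimination by finite differences in linear functional
equations, cf.\ \cite{Sz}. In \cite{BR} one perturbs the identity in a direction outside the subspace to be isolated.
Two rounds of this, separated by a passage to a dual projective space, lead to some $M_n$. The return from $M_n$ to $M_1$
then depends on the characteristics of $F$ and $K$, and involves invariant ideals in the group algebra of
$\mathbb Q$, a Frobenius argument, a binomial congruence and a cyclotomic determinant. The new point here is to
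perturb a {\sl singular} map, in a direction {\sl inside} that subspace. One round then suffices,
and it leads straight to a generator of $M_1$.

For commutative $F$ and $\dim V=2$, the module $K\otimes M_1$ is a Steinberg representation. Putman and Snowden
\cite{PS} proved that Steinberg representations of all connected reductive groups over infinite fields are irreducible,
and Dong \cite{Dong} used their work to find the composition factors of 0-cycles on flag varieties over algebraically
closed fields. Passing from invertible dilations to their singular limit is also the central step of \cite{PS}
(see Theorem~B there, and \cite{BE,OPZ} for earlier work on invariant ideals). In \cite{PS} this step is divided into
three cases according to the characteristics, and one of them rests on the Chevalley--Warning theorem.
Our identity needs no such division, but we make no claim about other groups.

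What remains of the argument over a finite field is recorded in \S\ref{finite}.

\section{Generators of $M_1$} \label{generators}
Let $C$ be the set of connected components of the adjacency graph on $\Gr$. By the definition of $M_1$,
\begin{equation} \label{quotients}
\mathbb Z[\Gr]/M_1=\mathbb Z[C],\qquad M_0/M_1=\mathbb Z[C]^{\circ}.
\end{equation}
Both groups are free. Hence $M_1$ is a direct summand of the abelian group $\mathbb Z[\Gr]$, and we may regard
$A\otimes M_1$ as a submodule of $A[\Gr]$. The next lemma is standard, cf.\ \cite[Lemma~1.1]{BR}.

\begin{lemma} \label{adjacent} The $G$-module $M_1$ is nonzero and is generated by the difference of any one
pair of adjacent subspaces. The set $C$ is a single point if and only if $r$ or $r'$ is finite. \end{lemma}
\begin{proof} The adjacent pairs are the pairs $(U+Fe,U+Fe')$ arising from decompositions
$V=U\oplus Fe\oplus Fe'\oplus W$ with $e,e'\neq0$, $\dim U+1=r$ and $\dim W+1=r'$. Such decompositions exist, and these
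equations determine $\dim U$ and $\dim W$. So $G$ permutes the ordered adjacent pairs transitively,
which gives the first claim.

Suppose that $r$ or $r'$ is finite, and let $L\neq L'$ be $\mathbf{r}$-subspaces. Neither contains the other.
Choose a hyperplane $U\supseteq L\cap L'$ of $L$ and a vector $e\in L'\setminus L$. Then $U+Fe$ is adjacent
to $L$, and its intersection with $L'$ strictly contains $L\cap L'$. By induction on
$\dim L'/(L\cap L')\le\min(r,r')$, there is a path from $L$ to $L'$.

Suppose that $r$ and $r'$ are infinite. Exchanging countably infinite subsets of a basis of an
$\mathbf{r}$-subspace $L$ and of a basis of its complement, we get an $\mathbf{r}$-subspace $L'$ with
$\dim L/(L\cap L')$ infinite. A path of length $n$ from $L$ to $L'$ would bound this dimension by $n$. \end{proof}

\section{The case of an infinite division ring} \label{infinite}
For $t_1,\dots,t_N\in F$ and $I\subseteq\{1,\dots,N\}$, put $t_I:=\sum_{i\in I}t_i$. The sequence
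$t_1,\dots,t_N$ is {\sl zero-sum free} if $t_I\neq0$ whenever $I\neq\varnothing$. The size of $F$ matters
only through the following two well-known facts.

\begin{lemma} \label{choices} Let $N\ge1$ be an integer.
\begin{enumerate}
\item \label{zero-sum} If $F$ is infinite, it contains a zero-sum free sequence of length $N$.
\item \label{union} If $|F|>N$, no $F$-vector space is a union of $N$ proper subspaces.
\end{enumerate} \end{lemma}
\begin{proof} (\ref{zero-sum}) Choose each $t_n$ in turn outside the finite set
$\{-t_I\mid I\subseteq\{1,\dots,n-1\}\}$.

(\ref{union}) The case $N=1$ is clear. Given proper subspaces $W_1,\dots,W_N$ with $N>1$, take by induction
$u\notin W_1\cup\dots\cup W_{N-1}$, and take $u'\notin W_N$. No $W_i$ contains both vectors, so each $W_i$
contains $u+c(u'-u)$ for at most one $c\in F$. Some value of $c$ is left over. \end{proof}

\subsection{Projection from a point}
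\begin{lemma} \label{projection} Let $V=H\oplus Fv$ with $v\neq0$, and let $\pi$ be the projection onto $H$
along $Fv$. Let $L_0,\dots,L_N$, $N\ge1$, be $\mathbf{r}$-subspaces with $v\in L_0$ and $v\notin L_i$ for $i\ge1$.
If $F$ contains a zero-sum free sequence $t_1,\dots,t_N$, then there is $\theta\in\mathbb Z[G]$ such that
\[[L_0]\theta=[L_0]\qquad\text{and}\qquad[L_i]\theta=[L_i\pi]\quad\text{for }1\le i\le N.\] \end{lemma}
\begin{proof} For $1\le i\le N$, choose a linear functional $\lambda_i\colon V\to F$ with $\lambda_i(L_i)=0$
and $\lambda_i(v)=t_i$. For $I\subseteq\{1,\dots,N\}$, define an endomorphism $g_I$ of $V$ by
\[xg_I:=x\pi+\sum_{i\in I}\lambda_i(x)v.\]
It sends $v$ to $t_Iv$ and induces the identity on $V/Fv$. So, for $I\neq\varnothing$, it is invertible and
$L_0g_I=L_0$. Put
\[\theta:=\sum_{I\neq\varnothing}(-1)^{|I|-1}[g_I]\in\mathbb Z[G].\]
The coefficients add up to 1, whence $[L_0]\theta=[L_0]$.

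For $i\ge1$, the maps $g_I$ and $g_{I\cup\{i\}}$ agree on $L_i$. In $[L_i]\theta$, the term of each non-empty
$I\not\ni i$ therefore cancels the term of $I\cup\{i\}$. The only term left is
$[L_ig_{\{i\}}]=[L_i\pi]$. \end{proof}

\subsection{The filtration is constant} We recall the filtration of \cite{BR}. Fix adjacent subspaces
$U+Fe_0$ and $U+Fe_1$ with intersection $U$. For $n\ge1$, the $G$-submodule $M_n\subseteq M_0$ is generated by the cycles
\[\gamma(t_1,\dots,t_n):=\sum_{I\subseteq\{1,\dots,n\}}(-1)^{|I|}[U+F(e_0+t_Ie_1)],\qquad
t_1,\dots,t_n\in F^{\times}.\]
For $n=1$ this agrees with our notation, by Lemma~\ref{adjacent}.

\begin{theorem} \label{main} Let $F$ be an infinite division ring, and let $r,r'\ge1$ be arbitrary cardinals.
\begin{enumerate}
\item \label{free} The abelian group $M_0/M_1$ is free. It is zero exactly when $r$ or $r'$ is finite.
\item \label{coefficient} Let $A$ be an associative unital ring and $M$ a $G$-stable additive subgroup of $A[\Gr]$.
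Suppose that $M$ contains $\alpha=\sum_{i=0}^Na_i[L_i]$, where $L_0\not\subseteq\bigcup_{i=1}^NL_i$.
Then $M\supseteq a_0\otimes M_1$. In particular, $M\supseteq Aa_0\otimes M_1$ if $M$ is an $A[G]$-submodule.
\item \label{constant} One has $M_n=M_1\neq0$ for every $n\ge1$.
\end{enumerate} \end{theorem}
\begin{proof} Part (\ref{free}) follows from \eqref{quotients} and Lemma~\ref{adjacent}.

(\ref{coefficient}) Choose a nonzero $v\in L_0\setminus\bigcup_{i=1}^NL_i$ and a vector $w\in V\setminus L_0$.
They are linearly independent, so $V=H\oplus Fv$ for some hyperplane $H\ni w$. Take $\theta$ from
Lemma~\ref{projection}, which applies by Lemma~\ref{choices}(\ref{zero-sum}); if $N=0$, take $\theta=1$. Then
\[\alpha\theta=a_0[L_0]+\sum_{i=1}^Na_i[L_i\pi],\qquad\text{with all }L_i\pi\subseteq H.\]
Let $\tau\in G$ be the transvection that fixes $H$ pointwise and sends $v$ to $v+w$. It fixes every $L_i\pi$,
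$i\ge1$, so $M$ contains
\[\alpha\theta([\tau]-1)=a_0([L_0\tau]-[L_0]).\]
As $w\notin L_0$, the subspaces $L_0=(L_0\cap H)\oplus Fv$ and $L_0\tau=(L_0\cap H)\oplus F(v+w)$ are adjacent.
By Lemma~\ref{adjacent} their difference generates $M_1$, and so $M\supseteq a_0\otimes M_1$.

(\ref{constant}) Pairing each $I\not\ni n$ with $I\cup\{n\}$ shows that $\gamma(t_1,\dots,t_n)\in M_1$, so
$M_n\subseteq M_1$. If $t_1,\dots,t_n$ is zero-sum free, then $e_0\in U+F(e_0+t_Ie_1)$ only for $I=\varnothing$.
Part (\ref{coefficient}), with $A=\mathbb Z$, $M=M_n$, $\alpha=\gamma(t_1,\dots,t_n)$ and $a_0=1$,
now gives $M_n\supseteq M_1$. \end{proof}

\begin{remark} This contains the four assertions of \cite[Theorem~4.3]{BR}. The first is part (\ref{free}).
The second and the third say that the inclusion $M_n\to M_1$ becomes surjective after tensoring with
$\mathbb Z[1/p]$ (if $F$ has characteristic $p>0$) or with any field; they follow from part (\ref{constant}).
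The fourth is part (\ref{coefficient}) for $A[G]$-submodules of $A\otimes M_0$, with the conclusion
$M\supseteq Aa_0\otimes M_n$ for some $n$ depending on $N$; here $n=1$ always works. \end{remark}

\begin{corollary} \label{socle} Let $F$ be an infinite division ring and $K$ a field. Every nonzero
$K[G]$-submodule of $K[\Gr]$ contains $K\otimes M_1$. Thus $K\otimes M_1$ is simple, and $K[\Gr]$ has no
other simple submodule.

Moreover, each of the following holds if and only if $r$ or $r'$ is finite:
{\rm (a)} $M_1=M_0$; {\rm (b)} $K\otimes M_1=K[\Gr]^{\circ}$; {\rm (c)} $K[\Gr]^{\circ}$ is simple;
{\rm (d)} $K[\Gr]/(K\otimes M_1)$ is simple; {\rm (e)} $K[\Gr]/(K\otimes M_1)\cong K$. \end{corollary}
\begin{proof} Write a nonzero element of the submodule as $\sum_{i=0}^Na_i[L_i]$, where $a_i\in K^{\times}$,
the $L_i$ are distinct, and $L_0$ is maximal among them under inclusion. The subspaces $L_0\cap L_i$, $i\ge1$, are
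proper in $L_0$, so they do not cover it, by Lemma~\ref{choices}(\ref{union}).
Theorem~\ref{main}(\ref{coefficient}) gives the first claim.

It follows that (b) and (c) are equivalent. By \eqref{quotients}, the quotients of $K[\Gr]$ and $K[\Gr]^{\circ}$ by
$K\otimes M_1$ are $K[C]$ and its submodule $K[C]^{\circ}$ of codimension one. So each of (a), (b), (d), (e)
says that $C$ is a single point, and Lemma~\ref{adjacent} completes the proof. \end{proof}

\section{A remark on the case of a finite field} \label{finite}
Corollary~\ref{socle} fails in general for finite $F$, see \cite[\S5]{BR}. Its proof still applies to cycles with few terms.

\begin{proposition} Let $F$ be a field with $p^k$ elements, $p$ prime, and let $K$ be any field.
If a $K[G]$-submodule of $K[\Gr]$ contains a nonzero cycle supported on at most $k(p-1)+1$ points,
then it contains $K\otimes M_1$. \end{proposition}
\begin{proof} Let the cycle have $N+1$ terms, so that $N\le k(p-1)<|F|$ and Lemma~\ref{choices}(\ref{union}) is available.
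Repeating each element of an $\mathbb F_p$-basis of $F$ exactly $p-1$ times gives a zero-sum free sequence of
length $k(p-1)$. Its first $N$ terms replace Lemma~\ref{choices}(\ref{zero-sum}). The proofs of
Theorem~\ref{main}(\ref{coefficient}) and of the first claim of Corollary~\ref{socle} now apply unchanged. \end{proof}

For $k=1$ the bound cannot be raised: the sum of the $p+1$ points of the projective line over $\mathbb F_p$ is $G$-invariant.

\begin{thebibliography}{OPZ}
\bibitem[BR]{BR} R.~Bezrukavnikov, M.~Rovinsky, {\sl 0-cycles on Grassmannians as representations of projective
groups}, arXiv:1811.08675.
\bibitem[BE]{BE} C.~J.~B.~Brookes, D.~M.~Evans, {\sl Augmentation modules for affine groups},
Math. Proc. Cambridge Philos. Soc. {\bf 130} (2001), 287--294.
\bibitem[D]{Dong} J.~Dong, {\sl The decomposition of permutation module for infinite Chevalley groups, II},
arXiv:2111.01443.
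\bibitem[OPZ]{OPZ} J.~M.~Osterburg, D.~S.~Passman, A.~E.~Zalesski\u{\i}, {\sl Invariant ideals of abelian group
algebras under the multiplicative action of a field. II}, Proc. Amer. Math. Soc. {\bf 130} (2002), 951--957.
\bibitem[PS]{PS} A.~Putman, A.~Snowden, {\sl The Steinberg representation is irreducible},
Duke Math. J. {\bf 172} (2023), 775--808; arXiv:2107.00794.
\bibitem[Sz]{Sz} L.~Sz\'ekelyhidi, {\sl On a class of linear functional equations},
Publ. Math. Debrecen {\bf 29} (1982), 19--28.
\end{thebibliography}

\end{document}
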